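\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\mB}{{\mathbb B}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Entropy, dimension and growth of leaves in smooth foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

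\thanks{2020 {\it Mathematics Subject Classification}. Primary 57R30, 37C85. Secondary 37B40, 37C45}

\keywords{geometric entropy, Hausdorff dimension, growth of leaves, theory of levels, matchbox manifold, Yomdin theory}

\begin{abstract}
We bound the geometric entropy of a compact saturated set of a $C^\infty$ foliation, of any codimension, by the Hausdorff dimension of its stable sets times a rate of expansion of the holonomy. No invariant measure is assumed. It follows that a leaf whose closure is compact and contains countably many leaves has subexponential growth. This is the form which the growth theorem of the Poincar\'e--Bendixson theory of levels takes in higher codimension. The conclusion cannot be improved, and it fails in class $C^r$ for every finite $r$. We also obtain an obstruction to embedding matchbox manifolds of finite entropy in smooth foliations. We construct a minimal example, and a graph matchbox manifold with three leaves which embeds in a $C^r$ foliation for every finite $r$, but in no $C^\infty$ foliation.
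\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A leaf of a foliation is \emph{proper} if its leaf topology is the one induced by the ambient manifold, and \emph{totally proper} if all leaves in its closure are proper. For $C^2$ foliations of codimension one on compact manifolds, two classical theorems relate exponential behavior to the size of the closures of leaves. The theory of levels of Cantwell and Conlon \cite{CC}, see also Tsuchiya \cite{Ts}, shows that a totally proper leaf has finitely many leaves in its closure, and has polynomial growth. Ghys, Langevin and Walczak \cite{GLW} showed that the geometric entropy is positive if and only if there is a resilient leaf. In that case a whole Cantor set in the transversal is contracted by holonomy.

Both theorems use the order of the real line, and both fail for abstract foliated spaces. Lukina \cite{Lukina} carried the theory of levels over to \emph{graph matchbox manifolds}, the closures of leaves in the foliated space of pointed trees of Kenyon and Ghys \cite{Ghys}. She found a leaf of exponential growth whose limit set is a single compact leaf \cite[Theorem 1.10]{Lukina}, and she asked whether graph matchbox manifolds with several infinite levels embed in smooth foliations of codimension at least two \cite[Problem 1.13]{Lukina}. Hurder \cite[Problem 1.3]{HurderLip} asked the same about minimal matchbox manifolds, see also \cite[Question 8.2]{NY}. Behind these questions is a general one: what does differentiability impose on the closure of a leaf when the codimension is arbitrary? The basic restriction known is that the entropy is finite \cite{GLW}. The non-embedding theorems of \cite{AH,HurderLip} rest on this kind of finiteness, and Lukina \cite{LukinaDim} used infinite Hausdorff dimension to rule out bi-Lipschitz embeddings.

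In this paper we prove counterparts of both codimension one theorems for $C^\infty$ foliations of every codimension, and we show that they are false in every finite class of differentiability. Throughout, a foliation is of class $C^r$ if its transverse changes of coordinates are $C^r$.

\subsection{Entropy and dimension}
Let $Z$ be a compact saturated set of a foliation of codimension $q$, and fix a finite foliated atlas covering $Z$. We use four numbers, which are defined precisely in Section \ref{sec-systems}.
\begin{enumerate}
\item The \emph{geometric entropy} $h(Z)$ is the exponential growth rate of the number of points which can be separated by holonomy maps of word length $n$.
\item $\lambda(Z)$ is the exponential growth rate of the derivatives of these maps.
\item $\Lambda(Z)$ is the exponential rate at which the volume of the set of transverse vectors $v$, such that $|Dw(v)|\le1$ for all these maps $w$, can decay. One has $\Lambda(Z)\le q\lambda(Z)$.
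\item A compact subset of the transversal of $Z$ is \emph{stable} if holonomy along some infinite chain of plaques contracts its diameter exponentially. We put
$$d(Z)=\sup\{\min(1,\dim_HA) ~|~ A \textrm{ is stable}\}.$$
\end{enumerate}
In particular, $d(Z)$ is at most the transverse Hausdorff dimension of $Z$. Our main theorem is the following.

\begin{thm}\label{thm-main}
Let $Z$ be a compact saturated set of a $C^r$ foliation of codimension $q$, where $r\ge2$ is an integer. Then
\begin{equation}\label{eq-main}
h(Z)\le d(Z)\,\Lambda(Z)+\frac{q\,\lambda(Z)}{r}.
\end{equation}
If the foliation is $C^\infty$, then $h(Z)\le d(Z)\Lambda(Z)$. In that case positive entropy implies that $Z$ contains a stable set of positive Hausdorff dimension.
\end{thm}

The inequality $h\le d\Lambda$ is an equality for hyperbolic automorphisms of tori and for the ternary Cantor set, see Section \ref{subsec-examples}. The last term of \eqref{eq-main} cannot be omitted for any finite $r$, by Theorem \ref{thm-examples} below.

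For a single map, inequalities of this type go back to Ruelle \cite{Ruelle} and to Ledrappier and Young \cite{LY}; see also Misiurewicz \cite{Mis} and Feng, Gao, Huang and Lian \cite{FGHL}. They reach the topological entropy through invariant measures, or through Bowen's description of it as a dimension. Neither route is open for the geometric entropy, which can be positive on a countable set whose only invariant probability measure sits at a fixed point. A variational principle for a Carath\'eodory--Pesin version of the entropy is given in \cite{BCV}. For the geometric entropy itself, the packing argument of \cite{GLW} gives a bound by the upper box dimension, which is often positive for countable sets. Positive entropy also forces hyperbolicity of the linear holonomy \cite{HurderLect}, but a stable manifold obtained from this need not meet $Z$ in more than one point.

Our proof uses Yomdin's reparametrizations \cite{Yomdin,Gromov}, iterated as in Buzzi \cite{Buzzi}. There are two difficulties which do not occur for a single map. First, exponentially many holonomy maps have to be reparametrized at once. We do this with constants independent of their number. Second, the dimension of a stable set can be used only for one holonomy map at a time. We show that each use cuts down the volume of a convex body in $\mR^q$, much as in the ellipsoid method of convex optimization. This bounds the total cost of all uses.

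The proof has a relative version, which we state for group actions. It extends the fact that countable-to-one factor maps preserve the topological entropy of a homeomorphism, a consequence of the work of Ledrappier and Walters \cite{LW}.

\begin{thm}\label{thm-factor}
Let a finitely generated group $G$ act on a manifold by $C^\infty$ diffeomorphisms, and let $Z$ be a compact invariant set. Let $\Pi:Z\to Z'$ be a continuous equivariant map onto a compact metric $G$-space. If every fibre of $\Pi$ has Hausdorff dimension zero, for instance if every fibre is countable, then $Z$ and $Z'$ have the same geometric entropy.
\end{thm}

\subsection{Growth of leaves}
Let $\gr(L)$ be the upper exponential growth rate of a leaf $L$, measured by counting plaques. We say that $L$ has \emph{subexponential growth} if $\gr(L)=0$.

\begin{thm}\label{thm-growth}
Let $L$ be a leaf with compact closure in a $C^\infty$ foliation of any codimension.
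\begin{enumerate}
\item If $L$ is proper and $\gr(L)>0$, then the limit set of $L$ has transverse Hausdorff dimension at least $\gr(L)/\Lambda(\overline L)>0$.
\item If $\overline L$ contains at most countably many non-compact leaves, then $L$ has subexponential growth.
\end{enumerate}
\end{thm}

Statement (1) is an analogue, for arbitrary smooth holonomy, of the lower bound on the dimension of the limit set of a Kleinian group by its critical exponent \cite{BJ}. Statement (2) has the following consequence.

\begin{cor}\label{cor-groups}
Let a finitely generated group $G$ act on a closed manifold by $C^\infty$ diffeomorphisms. The Schreier graph of an orbit with countable closure has subexponential growth. If $G$ has property $(T)$, then every infinite orbit has uncountable closure.
\end{cor}

Neither the hypothesis of smoothness nor the conclusion of Theorem \ref{thm-growth}.(2) can be improved, even for a closure which consists of three leaves.

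\begin{thm}\label{thm-examples}
The following holds for foliations of codimension $6$ on closed manifolds.
\begin{enumerate}
\item For every finite $r$ there is a $C^r$ foliation with a totally proper leaf of exponential growth, whose closure consists of three leaves.
\item For every $f:\mN\to[1,\infty)$ with $\log f(n)=o(n)$ there is a $C^\infty$ foliation with a totally proper leaf whose growth dominates $f$, and whose closure consists of three leaves.
\end{enumerate}
\end{thm}

\subsection{Embeddings of graph matchbox manifolds}
A \emph{matchbox manifold} is a compact connected foliated space with totally disconnected transversals. It \emph{embeds} in a foliation if it is homeomorphic to a saturated subset, by a map which takes leaves onto leaves. No metric condition is imposed on this map.

For a graph matchbox manifold $\cM$, let $p_\cM(n)$ be the number of labeled balls of radius $n$ which occur in its trees. The entropy of $\cM$ is $\limsup_n\frac1n\log p_\cM(n)$.

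\begin{thm}\label{thm-obstruction}
Suppose that a graph matchbox manifold $\cM$ of positive entropy embeds in a $C^\infty$ foliation. Then there are uncountably many pointed trees in the transversal of $\cM$, and an edge path $g_0=e,g_1,g_2,\ldots$ common to all of them, with the following property. For every $R$ and all sufficiently large $i$, these trees have the same ball of radius $R$ about $g_i$.
\end{thm}

This excludes Lukina's example of exponential growth. It also excludes the examples with two leaves and positive box dimension in \cite{LukinaDim}, whose union is dense in the space of pointed trees. The next theorem shows that the obstruction detects the class of differentiability, and that it applies to minimal sets.

\begin{thm}\label{thm-embedding}
There are graph matchbox manifolds $\cM_1,\cM_2,\cM_3$ of finite entropy, none of which embeds in a $C^\infty$ foliation of any codimension, with the following properties.
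\begin{enumerate}
\item $\cM_1$ is at level $2$ and has three leaves. For every finite $r$ it embeds in a $C^r$ foliation of codimension $6$ on a closed manifold.
\item $\cM_2$ has leaves at more than one infinite level. For every finite $r$ it embeds in a $C^r$ foliation of codimension $6$ on a closed manifold.
\item $\cM_3$ is minimal, and it is an at most two-to-one extension of a weak solenoid.
\end{enumerate}
\end{thm}

The suspension of a full shift also has leaves at more than one infinite level, and a horseshoe embeds it in a $C^\infty$ foliation of codimension $2$. So the answer to \cite[Problem 1.13]{Lukina} depends on the space even when the entropy is finite, and for the space $\cM_2$ it depends on whether smooth means $C^r$ or $C^\infty$.

\subsection{Open problems}
Theorem \ref{thm-obstruction} is a necessary condition. We do not obtain a classification of the spaces which embed, and the following questions remain.

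\begin{prob}
Does $\cM_3$ embed in a $C^r$ foliation for some finite $r\ge1$?
\end{prob}

\begin{prob}
What is the least codimension in which Theorem \ref{thm-examples} holds? Does its second statement hold for real analytic foliations?
\end{prob}

\subsection{Organization of the paper}
Section \ref{sec-systems} contains the definitions. In Section \ref{sec-charts} we prove two reparametrization lemmas. Theorems \ref{thm-main}, \ref{thm-factor} and \ref{thm-growth} are proved in Section \ref{sec-proof}, Theorem \ref{thm-examples} in Section \ref{sec-examples}, and Theorems \ref{thm-obstruction} and \ref{thm-embedding} in Section \ref{sec-gmm}.

\section{Holonomy systems}\label{sec-systems}

\subsection{Preliminaries and notation}
We use Euclidean norms for vectors and operator norms for derivatives. The closed unit ball of $\mR^q$ is denoted by $\mB$. The following notion keeps track of the domains of the generators of a compactly generated pseudogroup.

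\begin{defn}\label{defn-system}
A \emph{$C^r$ holonomy system} consists of an open set $\cT\subset\mR^q$, a relatively closed set $Y\subset\cT$, a finite set $S$ of $C^r$ diffeomorphisms $g:U_g\to g(U_g)$ between open subsets of $\cT$, and compact sets $K_g\subset Y\cap U_g$, such that the following holds.
\begin{enumerate}
\item $S$ contains the identity of $\cT$ and is closed under taking inverses.
\item Every $g\in S$ has bounded first derivative, and $g(Y\cap U_g)\subset Y$.
\item $g(K_g)=K_{g^{-1}}$, and every $K_g$ is contained in the non-empty set $K=K_{\rm id}$.
\end{enumerate}
\end{defn}

For a word $w=g_n\cdots g_1$ in $S$ we write $|w|=n$ and $w_i=g_i\cdots g_1$. We say that $w$ is \emph{defined} at $x$ if $w_{i-1}x\in U_{g_i}$ for all $i$, and that $w$ is \emph{admissible} at $x\in K$ if $w_{i-1}x\in K_{g_i}$ for all $i$. The same terms apply to infinite words $\cdots g_2g_1$. If $w$ is admissible at $x$, then $w^{-1}$ is admissible at $wx$, and $w$ stays admissible when it is lengthened by copies of the identity.

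Fix $\epsilon_0>0$ such that the closed $\epsilon_0$-neighborhood of $K_g$ lies in $U_g$ for every $g\in S$.

\subsection{Entropy, expansion and stable sets}
Points $x,y\in K$ are \emph{$(n,\epsilon)$-separated} if $|wx-wy|\ge\epsilon$ for some word $w$ with $|w|\le n$, which is admissible at one of them and defined at the other. A set is $(n,\epsilon)$-separated if any two of its points are. Induction on the length of a word gives the following.

\begin{lemma}\label{lemma-follow}
If $\epsilon\le\epsilon_0$ and $x,y\in K$ are not $(n,\epsilon)$-separated, then every word $w$ with $|w|\le n$ which is admissible at $x$ is defined at $y$, and $|wx-wy|<\epsilon$.
\end{lemma}

Let $N(n,\epsilon)$ be the largest cardinality of an $(n,\epsilon)$-separated subset of $K$. For $x\in K$ let $S_n(x)$ be the set of words of length at most $n$ defined at $x$, and put
$$B_n(x)=\{v\in\mR^q ~|~ |Dw(x)v|\le1 \textrm{ for all } w\in S_n(x)\},\qquad J_n(x)=\frac{\vol\mB}{\vol B_n(x)}.$$
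The set $B_n(x)$ is a symmetric convex body contained in $\mB$. Define
\begin{align*}
h&=\lim_{\epsilon\to0}\limsup_{n\to\infty}\tfrac1n\log N(n,\epsilon),\\
\lambda&=\limsup_{n\to\infty}\tfrac1n\log\sup\{|Dw(x)| ~|~ x\in K,~w\in S_n(x)\},\\
\Lambda&=\limsup_{n\to\infty}\tfrac1n\log\sup\{J_n(x) ~|~ x\in K\}.
\end{align*}
Then $0\le\Lambda\le q\lambda<\infty$.

\begin{defn}
A compact set $A\subset Y$ is \emph{stable} if there is an infinite word $\omega$, admissible at some point of $A$ and defined on all of $A$, such that $\diam\omega_n(A)$ tends to zero exponentially. We denote by $d$ the supremum of $\min(1,\dim_HA)$ over stable sets $A$.
\end{defn}

For $x\in K$ let $O_n(x)$ be the set of points $wx$, where $|w|\le n$ and $w$ is admissible at $x$. Put $\gr(x)=\limsup_n\frac1n\log{\rm card}\,O_n(x)$.

\begin{lemma}\label{lemma-growth}
If $x_0\in K$ is isolated in $Y$, then $\gr(x_0)\le h$.
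\end{lemma}

\proof
Choose $\epsilon\le\epsilon_0$ such that no other point of $Y$ is within $\epsilon$ of $x_0$. Suppose that the points $x=wx_0$ and $y$ of $O_n(x_0)$ are not $(n,\epsilon)$-separated. By Lemma \ref{lemma-follow}, $w^{-1}y$ is a point of $Y$ within $\epsilon$ of $x_0$. So $w^{-1}y=x_0$ and $y=x$. Thus $O_n(x_0)$ is $(n,\epsilon)$-separated.
\endproof

\subsection{Examples}\label{subsec-examples}
\emph{Foliations.} Let $Z$ be a compact saturated set of a $C^r$ foliation. Cover $Z$ by finitely many charts of a regular foliated atlas \cite{CandelConlon}, each relatively compact in a slightly larger chart of a second regular atlas. Let $\cT$ be the disjoint union of the transversals of the larger charts, placed in $\mR^q$, and let $Y$ be the trace of $Z$ on $\cT$. The set $S$ consists of the identity and the transition maps of the larger charts. The sets $K$ and $K_g$ are the closures of the traces of $Z$ on the smaller transversals and on the domains of the smaller transition maps.

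The numbers $h(Z),\lambda(Z),\Lambda(Z),d(Z)$ of the introduction are those of this system. The number $h(Z)$ lies between the entropies of $Z$, in the sense of \cite{GLW}, for the two atlases. So Theorem \ref{thm-main} bounds that entropy for the smaller atlas. The transverse Hausdorff dimension of $Z$ is $\dim_HY$. If $x\in K$ lies on a leaf $L$, then ${\rm card}\,O_n(x)$ has the growth type of $L$ \cite[Section 12.2]{CandelConlon}, and $\gr(L)=\gr(x)$.

\emph{Group actions.} Let a group $G$, with a finite symmetric generating set containing $1$, act on a $q$-manifold by $C^r$ diffeomorphisms and preserve a compact set $Z$. The geometric entropy of $Z$, or of any compact metric $G$-space, is defined by counting $\epsilon$-separated sets for the metrics $\max_{|g|\le n}{\rm dist}(gx,gy)$. Write $Z$ as a finite union of compact sets $D_i$, contained in relatively compact charts $\phi_i$ with disjoint images. The maps $\phi_jg\phi_i^{-1}$, where $g$ is a generator, and the sets $\phi_i(D_i\cap g^{-1}D_j)$ define a holonomy system with $K=\bigcup\phi_i(D_i)$. At every point of $K$, each element of $G$ is represented by an admissible word of the same length. So by Lemma \ref{lemma-follow}, an $(n,\epsilon)$-separated subset of $Z$ lifts to an $(n,\epsilon_1)$-separated subset of $K$, where $\epsilon_1$ depends only on $\epsilon$.

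An action of the free group $F_k$ also has a \emph{suspension}. This is the foliated bundle over the closed surface of genus $k$ defined by the standard surjection of its fundamental group onto $F_k$. Its leaves correspond to the orbits, and are quasi-isometric to their Schreier graphs.

\emph{Cases of equality.} For the action of $\mZ$ generated by a hyperbolic automorphism of $\mT^q$ with eigenvalues $\mu_i$, we have $d=1$ and $h=\Lambda=\sum_i|\log|\mu_i||$. For the system generated by $x\mapsto3x$ and $x\mapsto3x-2$ on the ternary Cantor set, we have $h=\log2$, $\Lambda=\log3$ and $d=\log2/\log3$.

\section{Reparametrization of families of functions}\label{sec-charts}

In this section $q\ge1$ and $r\ge2$ are fixed integers.

\subsection{Charts}
Let $Q=[-1,1]^q$ and $Q^+=[-2,2]^q$. For a $C^r$ map $f$ on $Q^+$ put
$$\|f\|=\max_{1\le j\le r}\ \sup_{Q^+}|D^jf|.$$
The values of $f$ do not enter this seminorm. By the chain rule there is $C_0\ge1$, depending only on $r$, such that $\|f\circ\psi\|\le C_0\|f\|\|\psi\|$ for all $\psi:Q^+\to Q^+$ with $\|\psi\|\le1$.

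By a \emph{chart} we mean a $C^r$ map $\psi:Q^+\to Q^+$ with $\|\psi\|\le1/(2C_0)$. It need not be injective. A family of charts \emph{covers} a set if the images $\psi(Q)$ of the smaller cube do. Every chart satisfies
\begin{equation}\label{eq-half}
\|f\circ\psi\|\le\tfrac12\|f\|\qquad\textrm{for all }f.
\end{equation}

The \emph{$N$-subdivision} is the family of the $N^q$ homotheties $\alpha$ of ratio $1/N$ for which the cubes $\alpha(Q)$ tile $Q$. They map $Q^+$ into itself, and composition with $\alpha$ divides derivatives of order $j$ by $N^j$. The map $\theta(t)=(\sin(\pi t_i/2))_{1\le i\le q}$ takes both $Q$ and $Q^+$ onto $Q$.

\begin{remark}\label{rem-subdivide}
{\rm
Let $\phi:Q\to Q^+$ have derivatives of orders $1,\ldots,r$ bounded by $C$. Choose $N$ large in terms of $C,q,r$, and let $\alpha$ range over the $N$-subdivision. Then the maps $\psi=\phi\circ\theta\circ\alpha$ are charts, take values in $\phi(Q)$, and cover $\phi(Q)$. Moreover, $\|F\circ\psi\|\le1$ for every $F$ such that the derivatives of $F\circ\phi$ of orders $1,\ldots,r$ are bounded by $C$.
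}
\end{remark}

We use the algebraic lemma of Yomdin and Gromov \cite{Yomdin,Gromov}. Complete proofs are given in \cite{Burguet,BN}.

\begin{thm}\label{thm-YG}
Let $\Gamma\subset[-1,1]^N$ be a compact semialgebraic set of dimension at most $q$, defined by at most $D$ polynomial equations and inequalities of degree at most $D$. Then $\Gamma$ is the union of the images of at most $C(N,q,D,r)$ maps $Q\to\Gamma$ of class $C^r$, whose derivatives of orders $1,\ldots,r$ are bounded by $1$.
\end{thm}

The lemma is often stated for open cubes of dimension $\dim\Gamma$. To get the form above, apply it with $r+1$ in place of $r$, extend the maps by continuity, and add dummy variables.

\subsection{Almost critical points}
The next lemma is related to Yomdin's quantitative Sard theorem \cite{YomdinSard}. Its point is that the number of charts does not depend on the number of functions. The choice of a maximal determinant in the proof comes from Auerbach's lemma.

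\begin{lemma}\label{lemma-critical}
There is $C_1=C_1(q,r)\ge1$ with the following property. Let $\cW$ be a finite family of $C^r$ functions $f:Q^+\to\mR$ with $\|f\|\le1$, and let $0<\kappa\le1$. Then the set
$$\Sigma=\{t\in Q ~|~ |Df(t)|\le\kappa\textrm{ for all }f\in\cW\}$$
is covered by at most $C_1\kappa^{-q/r}$ charts $\psi$ such that $\|f\circ\psi\|\le\kappa$ for all $f\in\cW$.
\end{lemma}

\proof
In this proof `bounded' means bounded in terms of $q$ and $r$. Fix a map $\alpha$ of the $\lceil\kappa^{-1/r}\rceil$-subdivision. For $f\in\cW$ put $F=\kappa^{-1}f\circ\alpha$. Then $|D^rF|\le1$ everywhere, and $|DF|\le1$ on $\Sigma'=Q\cap\alpha^{-1}(\Sigma)$. It is enough to cover $\Sigma'$ by a bounded number of charts $\psi'$ with $\|F\circ\psi'\|\le1$ for all $F$, since we can then take $\psi=\alpha\circ\psi'$.

For every $F$ and every $i$ write $\partial_iF=P+R$, where $P$ is the Taylor polynomial of $\partial_iF$ at $0$ of degree $r-2$. On $Q$, the derivatives of $R$ of orders $0,\ldots,r-1$ are at most some $C=C(q,r)$. So $|P|\le1+C$ on $\Sigma'$.

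The polynomials $P$ obtained in this way span a space of bounded dimension $p$. Choose $P_1,\ldots,P_p$ among them so that their determinant, in some basis of this space, has the largest possible absolute value. By Cramer's rule each of the polynomials $P$ has the form
\begin{equation}\label{eq-cramer}
P=c_1P_1+\cdots+c_pP_p,\qquad|c_j|\le1.
\end{equation}
Apply Theorem \ref{thm-YG} to the part of the graph of $(1+C)^{-1}(P_1,\ldots,P_p)$ which lies in $[-1,1]^{q+p}$, and project to $Q$. We get a bounded number of maps $\phi:Q\to Q$ whose images cover $\Sigma'$, such that $\phi$ and all $P_j\circ\phi$ have bounded derivatives of orders $0,\ldots,r$. By \eqref{eq-cramer} the same holds for every $P\circ\phi$.

It follows that $(\partial_iF)\circ\phi=P\circ\phi+R\circ\phi$ has bounded derivatives of orders $0,\ldots,r-1$. Since
$$D(F\circ\phi)=\sum_i\big((\partial_iF)\circ\phi\big)\,D\phi_i,$$
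the derivatives of $F\circ\phi$ of orders $1,\ldots,r$ are bounded, for all $F$ at once. Remark \ref{rem-subdivide} gives the charts $\psi'$.
\endproof

\subsection{Thin slices}
Away from critical points, a slice is covered by a number of charts which does not depend on its thickness.

\begin{lemma}\label{lemma-slice}
For $0<\kappa\le1$ there are $\tau>0$ and $C_2\ge1$, depending only on $q,r,\kappa$, with the following property. Let $f:Q^+\to\mR$ satisfy $\|f\|\le1$ and $|Df(t_*)|>\kappa$, where $t_*\in Q$. Let $I\subset\mR$ be a compact interval of length $|I|$. Then the set $\{t ~|~ |t-t_*|<\tau,~f(t)\in I\}$ is covered by at most $C_2$ charts $\psi$ such that
$$|Df(\psi(t))|\ge\kappa/2\quad\textrm{and}\quad|D(f\circ\psi)(t)|\le|I|\qquad\textrm{for all }t\in Q^+.$$
\end{lemma}

\proof
The ball $B$ of radius $\kappa/2$ about $t_*$ lies in $Q^+$. On $B$ we have $|Df-Df(t_*)|\le\kappa/2$, and so $|Df|\ge\kappa/2$. Take orthonormal coordinates $(u_1,\ldots,u_q)$ centered at $t_*$ in which $Df(t_*)=p\,du_1$, where $p>\kappa$. Put
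$$\Psi=\big((f-f(t_*))/p,\ u_2,\ldots,u_q\big).$$
In these coordinates $|D\Psi-{\rm Id}|\le1/2$ on $B$. So $\Psi$ maps $B$ diffeomorphically onto a set which contains the ball of radius $\kappa/4$ about $0$, and the derivatives of $\Psi^{-1}$ up to order $r$ are bounded in terms of $q,r,\kappa$.

Let $\tau=\kappa/(16\sqrt q)$. The map $\Psi$ takes the set to be covered into the box
$$\{y\in[-2\tau,2\tau]^q ~|~ f(t_*)+py_1\in I\}\subset\Psi(B).$$
If the box is not empty, let $\beta$ be an affine map of $Q$ onto it with diagonal linear part, and put $\phi=\Psi^{-1}\circ\beta$. Then $f\circ\phi$ is affine, with gradient of length at most $|I|/2$. The derivatives of $\phi$ are bounded independently of $I$. Since $|D\theta|\le2$, the charts given by Remark \ref{rem-subdivide} have the required properties.
\endproof

\section{Entropy and the dimension of stable sets}\label{sec-proof}

Fix a $C^r$ holonomy system, $2\le r<\infty$, and a continuous map $\Pi$ from $Y$ to a metric space. For Theorem \ref{thm-main} the map $\Pi$ will be constant. Define $d_\Pi$ in the same way as $d$, using only the stable sets on which $\Pi$ is constant. Call a set $E\subset K$ \emph{$(n,\rho)$-narrow} if ${\rm dist}(\Pi(wx),\Pi(wy))\le\rho$ whenever $x,y\in E$ and $w$ is a word of length at most $n$ defined at both points. We prove the following weighted estimate.

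\begin{prop}\label{prop-main}
Let $s>d_\Pi$ and $\epsilon,\eta>0$. There are $\rho,C>0$ such that, for every $n$ and every finite set $E\subset K$ which is $(n,\epsilon)$-separated and $(n,\rho)$-narrow,
$$\sum_{x\in E}J_n(x)^{-s}\le C\,e^{(q\lambda/r+\eta)n}.$$
\end{prop}

We split $E$ repeatedly until only single points are left, and we give the pieces at each step weights whose sum is at most $1$. The estimate follows from a lower bound on the product of the weights which lead to a given point.

\subsection{Choice of constants}
For an integer $m\ge1$ put
$$\Theta=\exp\Big(\big(\lambda+\frac{r\eta}{2q}\big)m\Big),\qquad\kappa=\frac1{3\sqrt q\,\Theta},\qquad N_1=C_1\kappa^{-q/r}.$$
Fix $m$ so large that $|Dv(y)|\le\Theta$ for all $y\in K$ and $v\in S_m(y)$, and that
\begin{equation}\label{eq-N1}
2N_1\le e^{(q\lambda/r+\eta)m}.
\end{equation}

Next choose $0<\delta<1$ so small that $\Delta=4\sqrt q\,\delta$ is less than $\epsilon$ and $\epsilon_0$, and that the following holds. If a word $v$ with $|v|\le m$ is admissible at $y$, then $v$ is defined on the closed ball $\overline B(y,\Delta)$, it satisfies $|Dv|\le2\Theta$ there, and
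\begin{equation}\label{eq-block}
\|v\circ\phi\|\le3\Theta\|\phi\|\qquad\textrm{for all }\phi:Q^+\to\overline B(y,\Delta)\textrm{ with }\|\phi\|\le\delta.
\end{equation}
This is possible because there are finitely many such words, and each is admissible on a compact set. For \eqref{eq-block}, note that every term of $D^j(v\circ\phi)$ other than $Dv\cdot D^j\phi$ contains at least two derivatives of $\phi$ as factors, and so is $O(\delta\|\phi\|)$.

Let $\tau$ and $C_2$ be given by Lemma \ref{lemma-slice}. Let $N_2$ be $C_2$ times the largest cardinality of a $\tau$-separated subset of $Q$, and put $c=4q/(\delta\kappa)$.

\subsection{Uniform covers of almost stable sets}
Call a finite set $A\subset Y$ \emph{$k$-stable} if there is a word $u$ of length $km$, admissible at some point of $A$ and defined on $A$, such that
$$\diam u_{jm}(A)\le2^{-j}\Delta\qquad\textrm{for }0\le j\le k.$$

\begin{lemma}\label{lemma-cover}
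There is an integer $k_0\ge1$ with the following property, where $\rho=1/k_0$. Let $A$ be $k$-stable for some $k\ge k_0$, let $\diam\Pi(A)\le\rho$, and let $\xi:\mR^q\to\mR$ be a coordinate function. Then $\xi(A)$ is covered by finitely many compact intervals $I$ such that
\begin{equation}\label{eq-cover}
|I|\ge\rho\qquad\textrm{and}\qquad\sum_I(c|I|)^s\le\frac1{2N_2}.
\end{equation}
\end{lemma}

\proof
Suppose not. For every $i\ge1$ take a counterexample $A_i$ for $k_0=i$, with a word $u^i$ which is admissible at $y_i\in A_i$. The sets $A_i$ lie in the intersection of $Y$ with the closed $\Delta$-neighborhood of $K$, which is compact. After passing to a subsequence, $\xi$ is the same for all $i$, the sets $A_i$ converge to a compact set $A\subset Y$ in the Hausdorff metric, $y_i\to y\in A$, and the words $u^i$ converge letter by letter to an infinite word $\omega$. The map $\Pi$ is constant on $A$. Since the sets $K_g$ are closed, $\omega$ is admissible at $y$.

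We show by induction that $\omega_{jm}$ is defined on $A$. If this holds for some $j$, then $\omega_{jm}(A_i)\to\omega_{jm}(A)$ by continuity, so $\diam\omega_{jm}(A)\le2^{-j}\Delta$. The next $m$ letters of $\omega$ are then defined on $\omega_{jm}(A)$ by the choice of $\delta$. The diameters at the intermediate times are at most $2\Theta\cdot2^{-j}\Delta$. So $A$ is stable.

Therefore $\dim_H\xi(A)\le d_\Pi<s$. The compact set $\xi(A)$ is thus covered by the interiors of finitely many intervals of positive length which satisfy the second inequality in \eqref{eq-cover}. For large $i$ these intervals cover $\xi(A_i)$ and have lengths at least $1/i$. This is a contradiction.
\endproof

\subsection{The tree of cells}
Let $k_0$ and $\rho$ be as in Lemma \ref{lemma-cover}, and let $n$ and $E$ be as in Proposition \ref{prop-main}.

\begin{defn}
A \emph{cell of age $k$} is a pair $(F,\sigma)$, where $\sigma:Q^+\to\mR^q$ is a $C^r$ map and $F$ is a non-empty subset of $E\cap\sigma(Q)$, with the following property. If $0\le l\le k$ and $w$ is a word of length $lm$ which is admissible at some point of $F$, then $w$ is defined on $\sigma(Q^+)$ and
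\begin{equation}\label{eq-cell}
\|w\circ\sigma\|\le2^{l-k}\delta.
\end{equation}
\end{defn}

Since $Q^+$ is convex and has diameter $4\sqrt q$, inequality \eqref{eq-cell} implies
\begin{equation}\label{eq-diam}
\diam w(\sigma(Q^+))\le2^{l-k}\Delta.
\end{equation}
Put $k_1=\max(k_0,\lceil n/m\rceil)$. \emph{A cell of age $k_1$ contains only one point of $E$.} Indeed, a word which separates two of its points can be lengthened by identities to length $k_1m$, and then \eqref{eq-diam} contradicts $\Delta<\epsilon$.

Cover $K$ by $N_0$ cubes $\sigma(Q)$, where the maps $\sigma$ are homotheties. There are finitely many words of length at most $k_0m$. So if the cubes are small enough, then each pair $(E\cap\sigma(Q),\sigma)$ with non-empty first entry is a cell of age $k_0$. We call these cells \emph{roots}. The number $N_0$ does not depend on $n$ or $E$.

Now let $(F,\sigma)$ be a cell of age $k$, where $k_0\le k<k_1$. Then $km<n$. Let $\cW$ be the family of the functions $\delta^{-1}\xi\circ w\circ\sigma$, where $\xi$ is a coordinate function and $w$ is a word of length $km$ admissible at some point of $F$. We have $\|f\|\le1$ for $f\in\cW$. Let $\Sigma$ be as in Lemma \ref{lemma-critical}. We choose charts $\psi$ of two kinds. The \emph{children} of $(F,\sigma)$ are the pairs
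$$\big(F\cap\sigma(\psi(Q)),\ \sigma\circ\psi\big)$$
with non-empty first entry.

\emph{Children of the first kind.} Cover $\Sigma$ by at most $N_1$ charts as in Lemma \ref{lemma-critical}. The resulting children are cells of age $k+1$. For $l\le k$ the required inequality follows from \eqref{eq-half}. For $l=k+1$, let $vw$ be admissible at a point $x$ of the child, where $|v|=m$ and $|w|=km$. The map $\phi=w\circ\sigma\circ\psi$ takes values in $\overline B(wx,\Delta)$ by \eqref{eq-diam}, and $\|\phi\|\le\sqrt q\,\kappa\delta=\delta/(3\Theta)$. So $\|v\circ\phi\|\le\delta$ by \eqref{eq-block}. We give each of these children the weight $1/(2N_1)$.

\emph{Children of the second kind.} Choose a maximal $\tau$-separated subset of $Q\setminus\Sigma$. For each of its points $t_*$ choose $f=\delta^{-1}\xi\circ w\circ\sigma\in\cW$ with $|Df(t_*)|>\kappa$. By \eqref{eq-diam}, applied to the words $w_{lm}$, the set $A=w(F)\subset Y$ is $k$-stable, with $u=w^{-1}$. Since $E$ is narrow, $\diam\Pi(A)\le\rho$. Cover $\xi(A)$ by intervals $I$ as in Lemma \ref{lemma-cover}, and apply Lemma \ref{lemma-slice} to $f$, $t_*$ and each interval $\delta^{-1}I$. The resulting charts satisfy
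\begin{equation}\label{eq-slice}
|D(\xi\circ w\circ\sigma)(\psi(t))|\ge\delta\kappa/2,\qquad|D(\xi\circ w\circ\sigma\circ\psi)(t)|\le|I|
\end{equation}
for all $t\in Q^+$. By \eqref{eq-half} the children which they define are cells of the same age $k$. We give such a child the weight $(c|I|)^s$.

By \eqref{eq-cover}, the children of each kind have total weight at most $1/2$. Every point $x\in F$ belongs to a child. Indeed, write $x=\sigma(t)$ with $t\in Q$. Either $t\in\Sigma$, or $|t-t_*|<\tau$ for one of the points $t_*$, and then $\xi(wx)$ lies in one of the intervals chosen for $t_*$.

\subsection{The volume estimate}
A \emph{branch} is a finite sequence of cells which starts at a root, and in which each cell is a child of the previous one.

\begin{lemma}\label{lemma-volume}
Let $x$ be a point in the last cell of a branch. The product of the weights of the children of the second kind in this branch is at least $(\rho/2)^{qs}J_n(x)^{-s}$.
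\end{lemma}

\proof
Let $\sigma_0,\ldots,\sigma_p$ be the maps of the cells, so that $\sigma_{j+1}=\sigma_j\circ\psi_j$. Choose $t_p\in Q$ with $\sigma_p(t_p)=x$, and put $t_j=\psi_j(t_{j+1})\in Q^+$. Then $\sigma_j(t_j)=x$ for all $j$. Consider the symmetric convex bodies
$$\cE_j=D\sigma_j(t_j)(\mB)+\rho B_n(x).$$
Since $|D\psi_j|\le1$ and $|D\sigma_0|\le1$, we have
\begin{equation}\label{eq-nested}
\rho B_n(x)\subset\cE_p\subset\cdots\subset\cE_1\subset\cE_0\subset2\mB.
\end{equation}

Suppose that $\psi_j$ is a chart of the second kind, chosen for $\xi$, $w$ and $I$. Let $\ell$ be the linear form $D(\xi\circ w)(x)$. The word $w$ is defined at $x$ and has length less than $n$, so $|\ell|\le1$ on $B_n(x)$. By \eqref{eq-slice} and \eqref{eq-cover},
$$a:=\max_{\cE_j}\ell\ge\delta\kappa/2,\qquad b:=\max_{\cE_{j+1}}\ell\le|I|+\rho\le2|I|.$$
Let $V$ be the $(q-1)$-dimensional volume of $\cE_j\cap\ker\ell$, with $V=1$ if $q=1$. By Brunn's theorem no parallel section of $\cE_j$ has larger volume, so $\vol\cE_{j+1}\le2bV/|\ell|$. On the other hand, $\cE_j$ contains a double cone over $\cE_j\cap\ker\ell$ of volume $2aV/(q|\ell|)$. Hence
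$$\frac{\vol\cE_{j+1}}{\vol\cE_j}\le\frac{qb}{a}\le c|I|.$$
At the other steps this ratio is at most $1$. By \eqref{eq-nested}, the product of the numbers $c|I|$ along the branch is at least $\vol(\rho B_n(x))/\vol(2\mB)=(\rho/2)^qJ_n(x)^{-1}$.
\endproof

\proof \emph{(of Proposition \ref{prop-main})}.
Every weight is at most $1/2$. So Lemma \ref{lemma-volume} bounds the number of children of the second kind in a branch, and the construction stops after finitely many generations. Thus every $x\in E$ lies in the last cell of a branch which ends at age $k_1$, and distinct points give distinct branches.

Such a branch has $k_1-k_0\le n/m$ children of the first kind. So the product of all its weights is at least $(2N_1)^{-n/m}(\rho/2)^{qs}J_n(x)^{-s}$. Since the children of a cell have total weight at most $1$, the sum of these products over all maximal branches is at most $N_0$. Therefore
$$\sum_{x\in E}J_n(x)^{-s}\le N_0\,(2/\rho)^{qs}\,(2N_1)^{n/m},$$
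and the proposition follows from \eqref{eq-N1}.
\endproof

\subsection{Proofs of Theorems \ref{thm-main}, \ref{thm-factor} and \ref{thm-growth}}
We prove Theorem \ref{thm-main} for an arbitrary holonomy system.

\proof \emph{(of Theorem \ref{thm-main})}.
Let $\Pi$ be constant. Then every set is narrow and $d_\Pi=d$. For $s>d$, Proposition \ref{prop-main} gives
$$N(n,\epsilon)\le C\,e^{(q\lambda/r+\eta)n}\sup_{x\in K}J_n(x)^s.$$
So $h\le s\Lambda+q\lambda/r+\eta$. Let $s\to d$ and $\eta\to0$. For a $C^\infty$ system the result holds for all $r$, and so $h\le d\Lambda$.
\endproof

\proof \emph{(of Theorem \ref{thm-factor})}.
Let $h'$ be the entropy of $Z'$. By uniform continuity of $\Pi$, it is at most the entropy of $Z$. Conversely, take the holonomy system of Section \ref{subsec-examples}, and regard $\Pi$ as a map on $Y$. By assumption $d_\Pi=0$. Given $s,\epsilon,\eta>0$ and $r$, let $\rho$ and $C$ be as in Proposition \ref{prop-main}.

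For large $n$, a maximal $(n,\rho/2)$-separated subset of $Z'$ has at most $e^{(h'+\eta)n}$ points. It splits $K$ into at most that many $(n,\rho)$-narrow sets. Applying the proposition to each of them, we get
$$N(n,\epsilon)\le C\,e^{(h'+q\lambda/r+2\eta)n}\sup_{x\in K}J_n(x)^s.$$
Let $s,\eta\to0$ and $r\to\infty$. Then $h\le h'$, and the entropy of $Z$ is at most $h$.
\endproof

\proof \emph{(of Theorem \ref{thm-growth})}.
Consider the holonomy system of $Z=\overline L$. Every leaf meets $Y$ in a countable set.

(1) The points of a proper leaf $L$ are isolated in $Y$. By Lemma \ref{lemma-growth} and Theorem \ref{thm-main}, $0<\gr(L)\le\Lambda\dim_HY$. The trace of the limit set $\overline L\setminus L$ differs from $Y$ by a countable set, so it has the same dimension.

(2) We may assume that $L$ is not compact. The points of $Y$ whose leaves are dense in $Z$ form a dense $G_\delta$ subset of $Y$. These leaves are not compact, so this subset is countable. By Baire's theorem $Y$ has an isolated point. It lies on $L$, and so $L$ is proper.

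A stable set contains at most one point which lies on a compact leaf. Indeed, if $x\ne y$ were two such points, then for large $n$ the distinct points $\omega_nx$ and $\omega_ny$ would lie in the closed $\epsilon_0$-neighborhood of $K$. Two compact leaves meet this compact set in a finite set, so $|\omega_nx-\omega_ny|$ cannot tend to zero. Therefore every stable set is countable, and $\gr(L)\le h\le d\Lambda=0$.
\endproof

\proof \emph{(of Corollary \ref{cor-groups})}.
Write $G$ as a quotient of $F_k$, and apply Theorem \ref{thm-growth}.(2) to the suspension. If $G$ has property (T), then each of its infinite connected Schreier graphs has positive isoperimetric constant, and so has exponential growth.
\endproof

\section{Totally proper leaves of large growth}\label{sec-examples}

In this section we prove Theorem \ref{thm-examples}. We construct three diffeomorphisms $a,b,c$ of
$$W=\mT^2\times\widehat\mC\times\widehat\mC,$$
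where $\widehat\mC$ is the Riemann sphere, and a compact invariant set $Z$ with three orbits. We write the points of $W$ as $(u,z,\zeta)$. The maps $a$ and $b$ have finite orbits $Z_n$, in which the coordinate $\zeta$ takes many values. The hyperbolic coordinate $u$ pulls one point of $Z_n$ away from the others, and the map $c$ links these points together. The parameters are an integer $\nu\ge1$ and integers $m_n$ with $\sqrt n\le m_n\le n/3$, defined for $n\ge n_0$. The number $n_0$ is large and does not depend on $\nu$.

\subsection{The invariant set}
Let $A_1=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $p_0\in\mT^2$ be a non-zero point homoclinic to $0$ under $A_1$. Put $A=A_1^\nu$, and let $\mu=|A|$ be its larger eigenvalue. The points $p_j=A^jp_0$ have lifts to $\mR^2$, denoted by the same letters, with $|p_j|\le C\mu^{-|j|}$. Here and below $C$ does not depend on $\nu$. As in \cite{LS}, we obtain periodic points by summing:
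$$p_{n,j}=\sum_{l\equiv j \bmod n}p_l,\qquad j\in\mZ/n.$$
Then $Ap_{n,j}=p_{n,j+1}$ in $\mT^2$, and $|p_{n,j}-p_j|\le C\mu^{-n/2}$ for $|j|\le n/2$. For $n\ge n_0$, $j\in\mZ/n$ and $k\in\mZ/4^{m_n}$ put
$$z_{n,j}=n^{-1/2}e^{2\pi ij/n},\qquad\zeta_{n,k}=n^{-1}e^{2\pi ik/4^{m_n}},$$
$$x_{n,j,k}=\begin{cases}(p_{n,j},z_{n,j},\zeta_{n,0}),&k=0,\\(0,z_{n,j},\zeta_{n,k}),&k\ne0.\end{cases}$$
Let $Z_n$ be the set of the points $x_{n,j,k}$. Put $y_j=(p_j,0,0)$, $o=(0,0,0)$ and
$$Z=\{o\}\cup\{y_j ~|~ j\in\mZ\}\cup\bigcup_{n\ge n_0}Z_n.$$
As $n\to\infty$ with $j$ fixed, $x_{n,j,0}$ tends to $y_j$. If $k\ne0$, or if the distance from $j$ to $n\mZ$ tends to infinity, then $x_{n,j,k}$ tends to $o$. So $Z$ is compact, the points $x_{n,j,k}$ are isolated and dense in $Z$, and the topology of $Z$ does not depend on $\nu$.

\subsection{The generators}
\emph{The map $a$.} Let $\vartheta:[0,\infty)\to\mR$ be smooth, with $\vartheta(t)=t$ for $t\le1$ and $\vartheta(t)=0$ for $t\ge2$. Put
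$$a(u,z,\zeta)=(Au,\ e^{2\pi i\vartheta(|z|^2)}z,\ \zeta).$$
Then $a(x_{n,j,k})=x_{n,j+1,k}$, $a(y_j)=y_{j+1}$ and $a(o)=o$.

\emph{The map $b$.} Let $\chi:\mC\to[0,1]$ be a smooth function supported in the open unit disk, with $\chi(0)=1$. Since $n_0$ is large, the functions $\chi_{n,j}(z)=\chi(n^2(z-z_{n,j}))$ have disjoint supports. Put $j_n=\lceil n/3\rceil$ and
\begin{align*}
\beta(z)&=\sum_{n\ge n_0}\ \sum_{0\le l<m_n}2^l4^{-m_n}\chi_{n,j_n+l}(z),\\
\gamma(z,\zeta)&=\sum_{n\ge n_0}\ \sum_{0\le l<m_n}p_{n,j_n+l}\ \chi_{n,j_n+l}(z)\ \chi\big(n4^{m_n}(\zeta-\zeta_{n,0})\big).
\end{align*}
The coefficients in the first series are at most $2^{-\sqrt n}$, so $\beta$ is $C^\infty$. Since $n/3\le j_n+l\le2n/3$, we have $|p_{n,j_n+l}|\le C\mu^{-n/3}$. So the $C^r$ norm of a term of the second series is at most
$$C_r\,\mu^{-n/3}\,n^{2r}\,4^{rm_n}.$$
It follows that $\gamma$ is $C^r$ if $\mu>4^r$, and that $\gamma$ is $C^\infty$ if $m_n=o(n)$. Define
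$$P(u,z,\zeta)=(u+\gamma(z,\zeta),z,\zeta),\qquad R(u,z,\zeta)=(u,z,e^{2\pi i\beta(z)}\zeta),\qquad b=PRP^{-1}.$$
For $k\ne0$ we have $|\zeta_{n,k}-\zeta_{n,0}|\ge4/(n4^{m_n})$. So $P(0,z_{n,j},\zeta_{n,k})=x_{n,j,k}$ for $j=j_n+l$ and all $k$. Therefore
\begin{equation}\label{eq-b}
b(x_{n,j_n+l,k})=x_{n,j_n+l,k+2^l}\qquad\textrm{for }0\le l<m_n.
\end{equation}
At all other points of $Z$ the function $\beta$ vanishes, and so $b$ fixes them.

\emph{The map $c$.} Put $t_0=n_0^{-1/2}$, and consider the $C^\infty$ embedded arc
$$\Gamma(t)=\Big(p_0+\sum_{n\ge n_0}(p_{n,0}-p_0)\chi_{n,0}(t),\ t,\ t^2\Big),\qquad|t|\le t_0.$$
We have $\Gamma(n^{-1/2})=x_{n,0,0}$ and $\Gamma(0)=y_0$. Let $V\subset\mT^2$ be an open disk about $p_0$ whose closure contains neither $0$ nor any other point of the $A_1$-orbit of $p_0$. Since $n_0$ is large, $\Gamma$ lies over $V$, the arc $a\Gamma$ lies over the complement of $V$, and $p_{n,j}\in V$ only for $j=0$. So the two arcs are disjoint, and the sets
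$$Z\cap\Gamma=\{y_0\}\cup\{x_{n,0,0} ~|~ n\ge n_0\},\qquad Z\cap a\Gamma=\{y_1\}\cup\{x_{n,1,0} ~|~ n\ge n_0\}$$
are clopen in $Z$.

The set $Z$ is countable and $\dim W=6$. So we can join the end $a\Gamma(t_0)$ to the end $\Gamma(t_0)$ and obtain a single smooth embedded arc, which contains no further points of $Z$. Choose a smooth vector field on this arc which vanishes near its two ends, equals $-\frac12t^3\partial_t$ on $\Gamma([0,t_0])$, equals $\frac12t^3\partial_t$ on $a\Gamma([0,t_0])$, and runs from $a\Gamma(t_0)$ to $\Gamma(t_0)$ in time one. Extend it to $W$, with support in a thin neighborhood of the arc which misses the rest of $Z$. Let $c$ be the time one map. Along $-\frac12t^3\partial_t$ the function $t^{-2}$ increases at unit speed, so
$$c(x_{n,0,0})=x_{n+1,0,0},\qquad c(x_{n+1,1,0})=x_{n,1,0},\qquad c(x_{n_0,1,0})=x_{n_0,0,0}.$$
The other points of $Z$ are fixed by $c$.

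The maps $a,b,c$ define an action of $F_3$ on $W$ which preserves $Z$. Up to topological conjugacy, the action on $Z$ does not depend on $\nu$.

\subsection{Proof of Theorem \ref{thm-examples}}
By \eqref{eq-b} with $l=0$, the maps $a$ and $b$ act transitively on each $Z_n$, and $c$ links these sets. So $Z$ consists of the three orbits $\{o\}$, $\{y_j\}$ and $\bigcup Z_n$. Each of them is discrete, and each lies in the closure of the next.

Start at $x_*=x_{n_0,0,0}$, and apply $c^{n-n_0}$ and then $a^{j_n}$. For $l=0,\ldots,m_n-1$ in turn, apply $b^{e_l}$ and then $a$, where $e_l\in\{0,1\}$. This word has length at most $2n$, and it takes $x_*$ to $x_{n,j_n+m_n,k}$ with $k=\sum e_l2^l$. So the ball of radius $2n$ about $x_*$ in the Schreier graph has at least $2^{m_n}$ points.

For (1), take $m_n=\lfloor n/3\rfloor$, and choose $\nu$ so that $\mu>4^r$. For (2), take
$$m_n=\big\lceil\sqrt n+\log_2\max(f(2n),f(2n+1))\big\rceil,$$
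which is $o(n)$, and is at most $n/3$ if $n_0$ is large. In both cases the suspension of the action on $W$ is the required foliation. \qed

\section{Graph matchbox manifolds}\label{sec-gmm}

We recall the construction from \cite{Ghys,Lukina}. The infinite subtrees of the Cayley tree of $F_k$ which contain the identity $e$ form a compact totally disconnected space. Two trees are close if they agree on a large ball about $e$. The generators of $F_k$ act on clopen subsets of this space by moving the base point along an edge. This pseudogroup is the holonomy of a foliated space, made by gluing spheres with holes, with one sphere for each pointed tree and one hole for each edge at its base point. A graph matchbox manifold is the closure of a leaf in this space.

A minimal set is at \emph{level} $0$. The closure of a leaf is at level $k$ if its non-dense leaves do not form a dense set and the greatest of their levels is $k-1$. The level of a leaf is that of its closure. All other closures of leaves are at \emph{infinite level} \cite[Definition 1.6]{Lukina}.

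\subsection{Embeddings and holonomy systems}
An embedding in a foliation makes the transverse dynamics differentiable, in the following sense.

\begin{lemma}\label{lemma-transfer}
Let $\fX$ be a compact transversal of a matchbox manifold $\cM$, and let $S_0$ be a finite symmetric set of holonomy maps between clopen subsets of $\fX$, which contains the identity. Suppose that $\cM$ embeds in a $C^r$ foliation $\cF$. Then there is a $C^r$ holonomy system in which $Y=K$ is identified with $\fX$, and the maps $g|K_g$, $g\in S$, are the elements of $S_0$. Moreover, $K_g=K\cap U_g$.
\end{lemma}

\proof
Regard $\cM$ as a saturated subset of the foliated manifold. The connected components of a foliation chart of $\cM$ are its plaques. So each point of $\fX$ has a clopen neighborhood in $\fX$ which lies in a foliation chart of $\cF$ and meets each plaque at most once. Projection along plaques embeds this neighborhood in $\mR^q$. Partition $\fX$ into finitely many such sets, and translate their images so that they are disjoint. This embeds $\fX$ in $\cT=\mR^q$.

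Near each point of its domain, a map $g\in S_0$ is the holonomy along a leafwise path. So it is the restriction of a $C^r$ local diffeomorphism, namely the holonomy of $\cF$ along the same path. Partition the domain of $g$ into finitely many clopen sets on which this holds. These sets are compact and disjoint, and so are their images. On small neighborhoods of them the extensions therefore form a single $C^r$ diffeomorphism with bounded derivative. We may assume that its domain and range meet $\fX$ only in the domain and range of $g$. Let $S$ consist of these diffeomorphisms, their inverses and the identity.
\endproof

\proof \emph{(of Theorem \ref{thm-obstruction})}.
Apply Lemma \ref{lemma-transfer} to the set $\fX$ of pointed trees of $\cM$ and to the maps which move the base point along an edge. There is $\epsilon>0$ such that trees with different balls of radius $1$ are at distance at least $\epsilon$ in $\mR^q$. Two trees with different balls of radius $n$ have a common vertex, at distance less than $n$ from $e$, at which their balls of radius $1$ differ. So they are $(n,\epsilon)$-separated. Thus $N(n,\epsilon)\ge p_\cM(n)$, and $h>0$.

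By Theorem \ref{thm-main} there is an uncountable stable set $A\subset\fX$. After identities are deleted, its word $\omega$ describes an infinite edge path common to all trees in $A$. The diameter of $\omega_n(A)$ tends to zero in $\mR^q$, and hence in any metric on the compact space $\fX$. This is the assertion.
\endproof

To produce examples we encode group actions by trees; compare \cite{LL}. A finite clopen partition of a compact $F_k$-space is \emph{separating} if any two distinct points can be moved into different members by the same element of $F_k$.

\begin{lemma}\label{lemma-coding}
Suppose that an action of $F_k$ on a compact metric space has a dense orbit and a separating partition. Then its suspension is homeomorphic, leaf by leaf, to a graph matchbox manifold.
\end{lemma}

\proof
Let $P_1,\ldots,P_N$ be the partition. For a point $x$, let $T_x$ be the following subtree of the Cayley tree of $F_{k+1}$. Take the Cayley tree of $F_k$, and at each vertex $g$ attach a path of $i$ outgoing edges labeled by the last generator, where $g^{-1}x\in P_i$. The map $x\mapsto T_x$ is continuous and injective, and moving the base point of $T_x$ to $g\in F_k$ gives $T_{g^{-1}x}$. If we also allow base points on the attached paths, we get a compact invariant set with a dense orbit. In the corresponding graph matchbox manifold, each attached path contributes a disk which fills one hole of a sphere. What remains is a sphere with $2k$ holes for each $x$, and these are glued as in the suspension.
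\endproof

\subsection{Proof of Theorem \ref{thm-embedding}.(1) and (2)}
Take the action of $F_3$ on $Z$ from Section \ref{sec-examples}, with $m_n=\lfloor n/3\rfloor$. Partition $Z$ into $\{x_*\}$, the set $(Z\cap\Gamma)\setminus\{x_*\}$, and the rest. A point of the dense orbit is separated from every other point by moving it to $x_*$. The point $y_j$ is separated from $o$ and from the other points $y_i$ by moving it to $y_0$. So the partition is separating, and the suspension $\cM_1$ is a graph matchbox manifold. It has three leaves, at levels $0$, $1$ and $2$.

Since the action on $Z$ does not depend on $\nu$, the space $\cM_1$ embeds in a $C^r$ foliation of codimension $6$ for every finite $r$. In particular its entropy is finite \cite{GLW}. If it embedded in a $C^\infty$ foliation, then Lemma \ref{lemma-transfer}, applied to $Z$ and $a^{\pm1},b^{\pm1},c^{\pm1}$, would give a $C^\infty$ holonomy system with countable $Y$. Then $h=0$ by Theorem \ref{thm-main}, while $h\ge\gr(x_*)>0$ by Lemma \ref{lemma-growth}. This proves (1).

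For (2), choose a sequence $\xi_*\in\{0,1,2\}^\mZ$ which contains the symbol $2$ exactly once, and contains every finite word in $0$ and $1$. Let $\Xi$ be its orbit closure under the shift. Then $\xi_*$ is isolated in $\Xi$, and $\Xi\supset\{0,1\}^\mZ$. Choose a small $2$-disk in $\{u=0,\ |z|^2>2\}\subset W$ outside the support of $c$. It is fixed pointwise by $a$, $b$ and $c$. Realize $\{0,1,2\}^\mZ$ as a horseshoe of a diffeomorphism of this disk which is isotopic to the identity with compact support. Using the isotopy, extend it to a $C^\infty$ diffeomorphism of $W$ which fixes $Z$ pointwise. This is a fourth generator, and it acts on $\Xi$ as the shift.

The compact totally disconnected set $(Z\cup\Xi)\setminus\{x_*,\xi_*\}$ has connected complement in $W$. So there is a $C^\infty$ diffeomorphism which fixes this set pointwise and exchanges $x_*$ and $\xi_*$. This is a fifth generator.

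The resulting action of $F_5$ on $Z\cup\Xi$ has a dense orbit and does not depend on $\nu$. The partition of $Z$ above, together with the partition of $\Xi$ by the symbol at $0$, is separating. Let $\cM_2$ be the suspension. It embeds in a $C^r$ foliation of codimension $6$ for every finite $r$. It does not embed in a $C^\infty$ foliation, since the previous argument applies to the clopen transversal $Z$. Finally, consider $\{0,1\}^\mZ$ and its subshift of sequences with no two consecutive symbols $1$. Both are infinite and transitive, with dense periodic points, so their suspensions are at infinite level. With $\cM_2$ they form a chain of three distinct closures of leaves at infinite level. \qed

\subsection{Proof of Theorem \ref{thm-embedding}.(3)}
We use a Toeplitz subshift, in the sense of Cortez and Petite \cite{CP}, modeled on the period doubling sequence. Let $G\cong F_2$ be the group generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and its transpose, and let $\widehat G$ be its closure in the $3$-adic group $SL_2(\mZ_3)$. This is a Cantor group, on which $G$ acts minimally and isometrically by left translations. The suspension of this action is a weak solenoid, that is, an inverse limit of finite coverings of a closed manifold.

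For $z\in\widehat G\setminus\{1\}$ let $v(z)$ be the largest $j$ such that $z\equiv1\bmod3^j$, and let $\varphi(z)\in\{0,1\}$ be the parity of $v(z)$. The function $\varphi$ is locally constant on $\widehat G\setminus\{1\}$. Since $v\left(\begin{smallmatrix}1&2\cdot3^j\\0&1\end{smallmatrix}\right)=j$, it takes both values in every neighborhood of $1$. Let
$$X=\overline{\big\{\big(z,(\varphi(gz))_{g\in G}\big) ~|~ z\in\widehat G\setminus G\big\}}\ \subset\ \widehat G\times\{0,1\}^G.$$
The group $G$ acts on $X$, and the projection $\Pi:X\to\widehat G$ is equivariant and onto. If $(z,x)\in X$ and $gz\ne1$, then $x(g)=\varphi(gz)$. So the fibre over $z\notin G$ is one point, and the fibre over $g^{-1}\in G$ consists of two points, which differ only in the coordinate $g$. Every orbit closure projects onto $\widehat G$, and so contains all one-point fibres. Hence $X$ is minimal.

The partition by the value of $x(1)$ is separating. This is clear within a fibre. If $z\ne z'$, choose $g$ so that $gz\ne1$ is very close to $1$. We may give $\varphi(gz)$ either value, while $\varphi(gz')=\varphi(z^{-1}z')$. So by Lemma \ref{lemma-coding} the suspension of $X$ is a minimal graph matchbox manifold $\cM_3$, and it is an at most two-to-one extension of a weak solenoid.

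Let $G_n$ be the ball of radius $n$ in $G$, and let $p(n)$ be the number of restrictions $x|G_n$, where $(z,x)\in X$. For each $g\in G_n$, two of these restrictions differ only at $g$. So their differences span $\mR^{G_n}$, and $p(n)>{\rm card}\,G_n\ge3^n$. On the other hand, the entries of the elements of $G_n$ are at most $3^n$ in absolute value, so these elements are distinct modulo $3^{n+1}$. Thus $z\bmod3^{n+1}$ determines $x(g)$ for all $g\in G_n$ with at most one exception, and $p(n)\le2\cdot3^{4(n+1)}$. So the entropy of $\cM_3$ is positive and finite.

Suppose that $\cM_3$ embeds in a $C^\infty$ foliation. By Lemma \ref{lemma-transfer} and Theorem \ref{thm-main}, there are an uncountable set $A\subset X$ and elements $g_n\in G$ with $\diam g_nA\to0$. Since $G$ acts on $\widehat G$ by isometries, $\diam\Pi(A)=\diam\Pi(g_nA)\to0$. So $A$ lies in one fibre of $\Pi$ and has at most two points, which is a contradiction. \qed

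\end{document}
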